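\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\one}{\mathbf1}
\providecommand{\Vec}{}
\renewcommand{\Vec}{\mathrm{Vec}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\FPdim}{\operatorname{FPdim}}
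\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\kk}{\mathbb C}
\newcommand{\FF}{\mathbb F}

\title{A Burnside type theorem for subcategories of prime-power index and the fusion rules of solvable fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Esca\~nuela Gonz\'alez and Natale asked whether the solvability of a
fusion category is determined by its fusion rules. We show that it is
not, by constructing a solvable and a nonsolvable fusion category of
dimension $2^3\cdot3^8\cdot7$ with the same commutative Grothendieck
ring. On the other hand, we prove that every fusion category with the
fusion rules of a solvable one is weakly group-theoretical, and that it
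is solvable if it admits a braiding. The main tool is a coprimality
argument for conjugacy-class objects, which attaches a primitive
permutation group to each maximal subcategory of prime-power index in a
weakly integral fusion category.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A finite group is solvable exactly when all its chief factors have
prime-power order. The normal subgroups and their orders can be read
from the character table, and hence from the fusion rules of the
irreducible representations. Thus for finite groups $G_1$ and $G_2$,
\begin{equation}\label{eq:groups}
 K_0(\Rep(G_1))\simeq K_0(\Rep(G_2)),\quad G_1\text{ solvable}
 \quad\Longrightarrow\quad G_2\text{ solvable},
\end{equation}
where the isomorphism is one of based rings. Our
Theorem~\ref{thm:counterexample} shows that \eqref{eq:groups} fails for
fusion categories, and Theorem~\ref{thm:rules} gives a general statement
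that replaces it.

All categories below are over $\kk$. Solvable and weakly
group-theoretical fusion categories were introduced by Etingof, Nikshych
and Ostrik \cite{ENO}. Two fusion categories are \emph{Grothendieck
equivalent} if their Grothendieck rings are isomorphic as based rings.
Nilpotency is invariant under Grothendieck equivalence by its
definition \cite{GN}. The definition of solvability involves Morita
equivalence, and in 2015 Esca\~nuela Gonz\'alez and Natale \cite{EN}
raised the question whether it is invariant as well.

\begin{theorem}[Fusion rules do not determine solvability]\label{thm:counterexample}
There exist Grothendieck equivalent integral fusion categories $\C_1$
and $\C_2$ of Frobenius--Perron dimension $2^3\cdot3^8\cdot7$ such that
$\C_1$ is solvable and $\C_2$ is not solvable. Their Grothendieck ring is
commutative.
\end{theorem}

The ring is obtained by adjoining a single basis element to the
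representation ring of a solvable group (Lemma~\ref{lem:ring}). The
category $\C_2$ is Morita equivalent to an extension of a pointed
category by $\PSL_2(7)$. The next theorem shows that every such example
is built from finite groups.

\begin{theorem}[Categories with solvable fusion rules]\label{thm:rules}
Let $\C$ be a fusion category which is Grothendieck equivalent to a
solvable fusion category. Then $\C$ is weakly group-theoretical.
Moreover, $\C$ is solvable in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\C$ admits a braiding.
\item $\FPdim(\C)$ is not divisible by the order of any of the simple groups
\begin{equation}\label{eq:list}
 \PSL_2(q)\quad(q\ge4,\ q+1\text{ a prime power}),\qquad \PSL_3(3).
\end{equation}
This holds in particular if $12\nmid\FPdim(\C)$.
\end{enumerate}
\end{theorem}

By \textup{(i)}, the fusion rules of the Drinfeld center $\Z(\C)$ do
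determine whether $\C$ is solvable (Corollary~\ref{cor:center}). We use
the classification of finite simple groups only in \textup{(ii)}.

For a fusion subcategory $\D\subseteq\C$ put
$[\C:\D]=\FPdim(\C)/\FPdim(\D)$. Let $I$ be the right adjoint of the
forgetful functor $F\colon\Z(\C)\to\C$. As in \cite{Burciu}, we call the
simple summands of $I(\one)$ the \emph{class objects} of $\C$. Each $\D$
determines an \'etale subalgebra $A_{\D}\subseteq I(\one)$ of dimension
$[\C:\D]$. For $\C=\Rep(G)$ and $\D=\Rep(G/N)$ it is the sum of the
conjugacy classes contained in $N$. Theorem~\ref{thm:rules} rests on the
following result.

\begin{theorem}[Subcategories of prime-power index]\label{thm:index}
Let $\C$ be a weakly integral fusion category, and let $\D\subsetneq\C$
be a maximal fusion subcategory with $[\C:\D]=p^a$, where $p$ is prime.
Then $A_{\D}$ generates a Tannakian subcategory
$\Rep(G)\subseteq\Z(\C)$, and
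\begin{equation}\label{eq:primitive}
 A_{\D}\simeq\Fun(G/M),
\end{equation}
where $G$ is a primitive permutation group of degree $p^a$ with point
stabilizer $M$. The order of $G$ divides $\FPdim(\C)$, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\C$ is weakly group-theoretical if and only if $\D$ is.
\item $\C$ is solvable if and only if $\D$ and $G$ are solvable.
\item If $\D$ is solvable, then $M$ is solvable.
\end{enumerate}
\end{theorem}

The earlier results on the question were all affirmative. In \cite{EN}
it is proved that a category with the fusion rules of a dihedral group is
solvable. It is also shown there that no solvable category has the fusion
rules of $\Rep(S_n)$ for $n\ge5$, or those of several families of
nonsolvable bicrossed products. For a non-pointed braided category with
the fusion rules of a solvable category, \cite{EN} obtains a nontrivial
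Tannakian subcategory, whereas Theorem~\ref{thm:rules}\textup{(i)} gives
solvability. The $S$-matrix of the center was shown to determine
solvability for group-theoretical categories in \cite{EN}, and for weakly
group-theoretical categories by Natale \cite{Natale}.
Corollary~\ref{cor:center} needs only the fusion rules of the center.

Whether every weakly integral fusion category is weakly group-theoretical
is \cite[Question~2]{ENO}. Theorem~\ref{thm:rules} answers this for all
fusion rings that have a solvable categorification, including the
representation rings of all finite solvable groups. A precursor of
Theorem~\ref{thm:index} is the work of Brugui\`eres and Natale
\cite{BrN} on dominant tensor functors whose index is the least prime
divisor of the dimension. We make no assumption on $p$ or $a$.

The proof of Theorem~\ref{thm:index} adapts an idea of Burciu
\cite{Burciu}. For a weakly integral braided $\C$, he realizes the
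images of the class objects as internal endomorphism algebras and
deduces that the $S$-entry of two class objects is nonnegative. If their
dimensions are coprime, integrality then forces this entry to vanish
unless the two objects centralize each other, and a centralizing pair
yields a Tannakian subcategory
\cite[Propositions~2.2, 2.3 and 5.3, Lemma~5.2]{Burciu}. The arithmetic
step goes back to Burnside and, for categories, to
\cite[Lemma~7.1]{ENO}. Our categories are not braided, and we replace one
of the two class objects by the whole algebra $A_{\D}$. Its $S$-entry with
any of its own summands is a positive multiple of $[\C:\D]$, so the
vanishing alternative does not occur.

Theorem~\ref{thm:index} also shows where to look for
Theorem~\ref{thm:counterexample}. A counterexample of least dimension
gives two primitive groups of the same prime-power degree with solvable
point stabilizers, exactly one of the two groups being solvable. We use
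$\mathrm{A\Gamma L}_1(8)$ and $\PSL_2(7)$. Both are doubly transitive of
degree $8$ with point stabilizer $C_7\rtimes C_3$.

Section~\ref{sec:prelim} collects the facts on \'etale algebras and
proves the positivity formula. Section~\ref{sec:coprime} applies it to
class objects of coprime dimension and proves Theorem~\ref{thm:index}.
Section~\ref{sec:rules} shows that maximal subcategories of solvable
categories have prime-power index (Proposition~\ref{prop:galois}) and
deduces Theorem~\ref{thm:rules}. Section~\ref{sec:example} constructs the
categories of Theorem~\ref{thm:counterexample} and can be checked
independently of Sections~\ref{sec:coprime} and~\ref{sec:rules}.

\section{Class objects, \'etale subalgebras and positivity}\label{sec:prelim}

We use \cite{EGNO} as a general reference. The multiplicity of a simple
object $X$ in $V$ is $[V:X]$, and $\langle V\rangle$ is the fusion
subcategory generated by $V$. For a fusion subcategory $\E$, the largest
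subobject of $V$ lying in $\E$ is $V\cap\E$. A fusion category is
\emph{weakly integral} if its Frobenius--Perron dimension is an integer.
We then equip it with its canonical positive spherical structure. Its
simple objects have dimensions whose squares are integers
\cite[Proposition~9.6.9]{EGNO}. Square roots of distinct square-free
integers are linearly independent over $\mathbb Q$, so every summand of
an object of integer dimension again has integer dimension.

A fusion category is \emph{nilpotent} if it arises from $\Vec$ by
successive extensions by finite groups. It is \emph{weakly
group-theoretical} if it is Morita equivalent to a nilpotent category,
and \emph{solvable} if the groups in these extensions can be taken
cyclic. Such categories are weakly integral. We use the following results
of \cite[Propositions~2.9, 4.1 and 4.5]{ENO} without further comment. Both
classes are closed under Morita equivalence, Deligne products, Drinfeld
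centers, fusion subcategories and images of dominant tensor functors. The
first is closed under extensions and equivariantizations by finite
groups, and the second under those by solvable groups. Each of $\Vec_G$
and $\Rep(G)$ is solvable if and only if $G$ is. The center of a
faithfully $G$-graded category contains $\Rep(G)$. In particular, a group
that faithfully grades a solvable category is solvable.

Let $\B$ be braided, and let $\E=\Rep(G)$ be a Tannakian subcategory with
centralizer $\E'$. The de-equivariantization $\B_G$ is a $G$-graded fusion
category with an action of $G$, and
\begin{equation}\label{eq:deequiv}
 \B\simeq(\B_G)^G,\qquad \E'\simeq(\B_G^0)^G,
\end{equation}
where $\B_G^0$ is the neutral component. If $\B$ is nondegenerate, the
grading is faithful and $\FPdim(\B)=|G|^2\FPdim(\B_G^0)$
\cite[Section~4.4]{DGNO}. For maximal $\E$, the braided category $\B_G^0$
is the \emph{core} of $\B$. By Natale's theorem
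\cite[Theorem~1.1]{Natale}, the core of a weakly group-theoretical braided
category is either pointed or the product of a pointed category and an
Ising category. In both cases it is nilpotent and solvable, since the
invertible objects of a braided category form an abelian group.

\subsection{Subcategories and minimal \'etale algebras}

An algebra $A$ in a braided fusion category $\B$ is \emph{\'etale} if it is
commutative and separable, and \emph{connected} if $[A:\one]=1$. For
connected \'etale $A$, the right $A$-modules form a fusion category $\B_A$,
and the local modules form a braided fusion subcategory $\B_A^0$. The free
module functor $\Phi(X)=X\otimes A$ is a tensor functor, and $\Phi(X)$ is
local if and only if $X$ centralizes $A$ \cite[Lemma~3.15]{DMNO}.
Dimensions of modules are always taken in $\B_A$. If $\B$ is nondegenerate,
then by \cite[Lemma~3.11 and Corollary~3.30]{DMNO}
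\begin{equation}\label{eq:center-modules}
 \FPdim(\B_A)=\frac{\FPdim(\B)}{\FPdim(A)},\qquad
 \Z(\B_A)\simeq\B\boxtimes(\B_A^0)^{\rev},
\end{equation}
and the forgetful functor sends $X\boxtimes W$ to $\Phi(X)\otimes_AW$.

For a fusion category $\C$, Theorem~4.10 of \cite{DMNO} gives an
order-reversing bijection $\D\mapsto A_{\D}$ from the fusion subcategories
of $\C$ to the \'etale subalgebras of $I(\one)$, and
\begin{equation}\label{eq:correspondence}
 \FPdim(A_{\D})=[\C:\D],\qquad \Z(\C)^0_{A_{\D}}\simeq\Z(\D).
\end{equation}
The equivalence comes from the construction of the bijection: $I(\one)$ is
a Lagrangian algebra in $\Z(\C)^0_{A_{\D}}$, and $\D$ is its category of
modules there.

We call a connected \'etale algebra $A\ne\one$ \emph{minimal} if its only
\'etale subalgebras are $\one$ and $A$. Thus $A_{\D}$ is minimal exactly
when $\D$ is maximal. The next lemma is the internal-end argument used in
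\cite[Proposition~2.2]{Burciu}.

\begin{lemma}[Intersection with a subcategory]\label{lem:intersection}
Let $A$ be a minimal \'etale algebra in a braided fusion category $\B$, and
let $\E\subseteq\B$ be a fusion subcategory. Then $A\cap\E=\one$ or $A\in\E$.
\end{lemma}
\begin{proof}
Regard $\B_A$ as a left $\E$-module category. For $X\in\E$ we have
$\Hom_A(X\otimes A,A)\simeq\Hom(X,A\cap\E)$, so the subalgebra $A\cap\E$ is
the internal end of the simple object $A$. Its modules in $\E$ therefore
form a semisimple category \cite[Theorem~7.10.1]{EGNO}, which means that it
is separable \cite[Proposition~2.7]{DMNO}. Thus $A\cap\E$ is an \'etale
subalgebra of $A$.
\end{proof}

\subsection{The positivity formula}

Let $\B$ be weakly integral and nondegenerate, with twist $\theta$. For
arbitrary objects $X,Y$ let $S_{X,Y}$ be the trace of the double braiding
on $X\otimes Y$. On simple objects this gives a symmetric matrix with
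$S\overline S=\FPdim(\B)\operatorname{Id}$. For simple $Z$, the map
$\chi_Z(X)=S_{Z,X}/\FPdim(Z)$ is a character of $K_0(\B)$, so its values
are algebraic integers.

The following identity is a case of the compatibility of branching with
the $S$-matrices, due to Kirillov and Ostrik \cite[Section~4]{KO}. We
include a proof in the form we need.

\begin{proposition}[Positivity]\label{prop:positivity}
Let $\B$ be a weakly integral nondegenerate braided fusion category, and
let $A\in\B$ be a connected \'etale algebra of integer dimension. Then
$\theta_A=\operatorname{id}_A$, and for every $Z\in\Irr(\B)$
\begin{equation}\label{eq:positivity}
 S_{Z,A}=\FPdim(A)\,w_Z,\qquad
 w_Z=\FPdim\bigl(\Phi(Z)\cap\B_A^0\bigr).
\end{equation}
\end{proposition}
\begin{proof}
The category $\mathcal A=\B_A$ is weakly integral, because its dimension
is a rational algebraic integer by \eqref{eq:center-modules}. In this proof
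$F$ and $I$ refer to $\mathcal A$, and $L=I(\one)$. The Ng--Schauenburg
formula for the first indicator \cite[Theorem~4.1]{NS} reads
\begin{equation}\label{eq:indicator}
 \Tr\bigl(\theta_{I(V)}\bigr)=\FPdim(\mathcal A)\,[V:\one],
 \qquad V\in\mathcal A.
\end{equation}
For $V=\one$ the right side is $\FPdim(L)$. Twists are roots of unity, so
$\theta_L=\operatorname{id}_L$. For a simple $Y\in\Z(\mathcal A)$ we have
$Y\otimes L\simeq I(F(Y))$. The balancing identity and
\eqref{eq:indicator} then give
$\theta_YS_{Y,L}=\FPdim(\mathcal A)[L:Y]$. Since $\theta_Y=1$ whenever
$[L:Y]\ne0$, we obtain
\begin{equation}\label{eq:invariance}
 S_{Y,L}=\FPdim(\mathcal A)\,[L:Y].
\end{equation}

Under \eqref{eq:center-modules}, adjunction gives
$[L:Z\boxtimes W^*]=[\Phi(Z):W]$ for simple $Z\in\B$ and simple
$W\in\B_A^0$. In particular $[L:X\boxtimes\one]=[A:X]$, so $A$ has trivial
twist. For $Y=X\boxtimes\one$, equation \eqref{eq:invariance} becomes
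\begin{equation}
 \sum_{Z\in\Irr(\B)}S_{X,Z}\,w_Z=\frac{\FPdim(\B)}{\FPdim(A)}\,[A:X].
\end{equation}
Multiplication by $\overline S$ gives
$\FPdim(A)\,w_Z=\overline{S_{Z,A}}$. The left side is real, which proves
\eqref{eq:positivity}.
\end{proof}

\section{Coprime class dimensions and subcategories of prime-power index}\label{sec:coprime}

\begin{proposition}[Coprime summands centralize]\label{prop:coprime}
Let $\B$ be a weakly integral nondegenerate braided fusion category, and
let $A\in\B$ be a connected \'etale algebra of integer dimension $n$. Let
$Z$ be a simple summand of $A$ with $\gcd(\FPdim(Z),n)=1$. Then $Z$
centralizes $A$, and $\langle Z\rangle$ is Tannakian.
\end{proposition}
\begin{proof}
Put $d=\FPdim(Z)$, which is an integer because $Z$ is a summand of $A$.
The object $\Phi(Z)$ of the weakly integral category $\B_A$ has dimension
$d$. It contains the unit $A$, since $\Hom_A(\Phi(Z),A)\simeq\Hom(Z,A)$.
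Hence $w_Z$ is an integer with $1\le w_Z\le d$. By \eqref{eq:positivity},
\begin{equation}
 \chi_Z(A)=\frac{n\,w_Z}{d}
\end{equation}
is a rational algebraic integer. Coprimality gives $d\mid w_Z$, and so
$w_Z=d$. Thus $\Phi(Z)$ is local, and $Z$ centralizes $A$.

In particular $Z$ centralizes itself, so $\langle Z\rangle$ is symmetric.
On a symmetric category the twist is a tensor automorphism of the identity
functor. It is trivial on $Z$ by Proposition~\ref{prop:positivity}, and
hence on $\langle Z\rangle$. A symmetric fusion category with positive
dimensions and trivial twist is Tannakian by Deligne's theorem
\cite[Section~9.9]{EGNO}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Put $\B=\Z(\C)$ and $A=A_{\D}$. This is a minimal \'etale algebra, and
\begin{equation}\label{eq:class-equation}
 p^a=1+\sum_{Z\ne\one}[A:Z]\FPdim(Z),
\end{equation}
where the sum is over the nontrivial class objects in $A$. Their dimensions
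are integers, so one of them, say $Z$, has dimension prime to $p$. By
Proposition~\ref{prop:coprime}, $\E=\langle Z\rangle$ is equivalent to
$\Rep(G)$ for a finite group $G$. Since $A\cap\E\ne\one$,
Lemma~\ref{lem:intersection} gives $A\in\E$, and thus $\E=\langle A\rangle$.

A connected \'etale algebra in $\Rep(G)$ is the algebra of functions on a
transitive $G$-set, which gives \eqref{eq:primitive}. The subgroup $M$ is
maximal because $A$ is minimal. The action on $G/M$ is faithful because $A$
generates $\Rep(G)$. Put $\N=\B_G^0$. Its dimension $\FPdim(\C)^2/|G|^2$ is
an algebraic integer, so $|G|$ divides $\FPdim(\C)$.

Identify $\E'$ with $\N^G$ by \eqref{eq:deequiv}. Restriction
$\N^G\to\N^M$ is a dominant braided tensor functor. Its right adjoint is
induction, which sends $\one$ to $\Fun(G/M)=A$. Hence
$\N^M\simeq(\E')_A$ by \cite[Lemma~3.5]{DMNO}. Every object of $\E'$
centralizes $A$, so every $A$-module in $\E'$ is local. By
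\eqref{eq:correspondence} we obtain inclusions of fusion categories
\begin{equation}\label{eq:inclusions}
 \Rep(M)\subseteq\N^M\subseteq\B_A^0\simeq\Z(\D).
\end{equation}

If $\D$ is weakly group-theoretical, so is $\N^M$ by
\eqref{eq:inclusions}, and so is its image $\N$ under the forgetful
functor. The same then holds for the $G$-extension $\B_G$ of $\N$, for
$\B\simeq(\B_G)^G$, and for the image $\C$ of $\B$. If $\D$ and $G$ are
solvable, each of these steps preserves solvability. The converse
implications in \textup{(i)} and \textup{(ii)} follow from $\D\subseteq\C$
and $\Rep(G)\subseteq\Z(\C)$. Finally, \textup{(iii)} follows from
\eqref{eq:inclusions}.
\end{proof}

\begin{corollary}[Chains of prime-power index]\label{cor:chains}
Let $\Vec=\D_0\subset\D_1\subset\dots\subset\D_r=\C$ be a chain of fusion
subcategories such that every index $[\D_j:\D_{j-1}]$ is a prime power.
Then $\C$ is weakly group-theoretical.
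\end{corollary}
\begin{proof}
The category $\C$ is weakly integral. The index of any inclusion between
its fusion subcategories is therefore a rational algebraic integer
\cite[Theorem~7.17.6]{EGNO}. Hence a maximal refinement of the chain still
has prime-power indices. Apply Theorem~\ref{thm:index}\textup{(i)} to each
step of this refinement.
\end{proof}

\section{Maximal subcategories and solvable fusion rules}\label{sec:rules}

\subsection{The index of a maximal subcategory}

By a theorem of Galois, a maximal subgroup of a finite solvable group has
prime-power index. We need the corresponding statement for categories.

\begin{lemma}[Algebras with trivial neutral part]\label{lem:graded}
Let $\N$ be a fusion category graded by a finite group $Q$, with neutral
component $\N_e$. Let $A\in\N$ be a separable algebra with
$A\cap\N_e=\one$. Then $\FPdim(A)$ is the order of a subgroup of $Q$.
\end{lemma}
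\begin{proof}
The category of right $A$-modules is semisimple. For every simple
$X\in\N$ the object $X^*\otimes X$ lies in $\N_e$, so
\begin{equation}
 \End_A(X\otimes A)\simeq\Hom(X^*\otimes X,A)\simeq\kk .
\end{equation}
Thus $X\otimes A$ is a simple module, and in particular so is $A$. As
$\Hom_A(X\otimes A,A)\simeq\Hom(X,A)$, the object $X$ occurs in $A$ exactly
when $X\otimes A\simeq A$ as modules, and then it occurs once. Comparing
dimensions shows that such an $X$ is invertible. The summands of $A$
therefore form a group. The degree map embeds this group in $Q$, because
$A\cap\N_e=\one$.
\end{proof}

\begin{proposition}[Maximal subcategories of solvable categories]\label{prop:galois}
Let $\C$ be a solvable fusion category, and let $\D\subsetneq\C$ be a
maximal fusion subcategory. Then $[\C:\D]$ is a prime power.
\end{proposition}
\begin{proof}
Put $\B=\Z(\C)$ and $A=A_{\D}$. Choose a maximal Tannakian subcategory
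$\Rep(G)\subseteq\B$. The group $G$ and the category $\B_G$ are solvable.
Moreover $\B_G$ is nilpotent, being an extension of the core of $\B$.

We define a descending chain of $G$-stable fusion subcategories, starting
with $\N_0=\B_G$. If $\N_j\ne\Vec$, its universal grading group $U$ is
nontrivial and solvable. Choose a prime $p_j$ for which
$Q_j=U/[U,U]U^{p_j}$ is nontrivial, and let $\N_{j+1}$ be the neutral
component of the induced $Q_j$-grading. The subgroup $[U,U]U^{p_j}$ is
characteristic, so every tensor autoequivalence of $\N_j$ preserves
$\N_{j+1}$. The chain ends at some $\N_s=\Vec$. Equivariantization gives
fusion subcategories
\begin{equation}
 \B=\N_0^G\supset\N_1^G\supset\dots\supset\N_s^G=\Rep(G).
\end{equation}

If $A\in\Rep(G)$, then $A\simeq\Fun(G/M)$ with $M$ maximal in $G$, and
the theorem of Galois applies. Otherwise choose $j$ with $A\in\N_j^G$ and
$A\notin\N_{j+1}^G$. Lemma~\ref{lem:intersection} gives
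$A\cap\N_{j+1}^G=\one$. Let $\bar A\in\N_j$ be the underlying algebra of
$A$. It is separable, being the image of $A$ under a tensor functor. The
constituents underlying a simple equivariant object form one $G$-orbit, so
either all or none of them lie in $\N_{j+1}$. It follows that
$\bar A\cap\N_{j+1}=\one$. By Lemma~\ref{lem:graded},
$[\C:\D]=\FPdim(\bar A)$ is a power of $p_j$.
\end{proof}

\subsection{Weak group-theoreticity and the braided case}

\begin{proof}[Proof of Theorem~\ref{thm:rules}]
A Grothendieck equivalence induces an isomorphism between the lattices of
fusion subcategories and preserves their dimensions. Every fusion
subcategory of $\C$ is thus Grothendieck equivalent to a solvable category.
By Proposition~\ref{prop:galois}, all indices in a maximal chain of fusion
subcategories of $\C$ are prime powers. Corollary~\ref{cor:chains} shows
that $\C$ is weakly group-theoretical.

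Suppose that $\C$ is braided, and let $\Rep(G)$ be a maximal Tannakian
subcategory. Choose a maximal chain passing through $\Rep(G)$. Its part
below $\Rep(G)$ corresponds to a chief series of $G$ whose factors have
prime-power order. Hence $G$ is solvable. The core $\C_G^0$ is solvable
because $\C$ is weakly group-theoretical. The category $\C_G$ is an
extension of the core by a subgroup of $G$, and $\C\simeq(\C_G)^G$. This
proves \textup{(i)}.

For \textup{(ii)}, suppose that $\C$ is not solvable. Apply
Theorem~\ref{thm:index} to the first nonsolvable term of a maximal chain
and its predecessor. We obtain a nonsolvable primitive group $G$ of degree
$p^a$ with solvable point stabilizer $M$, and $|G|$ divides $\FPdim(\C)$.
A minimal normal subgroup $L$ of $G$ is transitive, so $G=LM$ and $L$ is
nonsolvable. Let $T$ be a simple direct factor of $L$. Since $T$ is normal
in $L$, its orbits have a common size $p^b$, and $b\ge1$ by faithfulness.
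Thus the nonabelian simple group $T$ has a solvable subgroup of index $p^b$.

By Guralnick's theorem \cite[Theorem~1]{Guralnick}, a proper subgroup of
prime-power index in a nonabelian simple group is one of the following:
\begin{itemize}[leftmargin=*]
\item $A_{n-1}$ in $A_n$;
\item the stabilizer of a line or a hyperplane in $\PSL_n(q)$;
\item $A_5$ in $\PSL_2(11)$, $M_{10}$ in $M_{11}$, $M_{22}$ in $M_{23}$, or
$2^4\rtimes A_5$ in $\operatorname{PSU}_4(2)$.
\end{itemize}
The subgroup is solvable only for $A_5$, for $\PSL_2(q)$ with index $q+1$,
and for $\PSL_3(2)$ and $\PSL_3(3)$. As $A_5\simeq\PSL_2(4)$ and
$\PSL_3(2)\simeq\PSL_2(7)$, the group $T$ occurs in \eqref{eq:list}. Its
order divides $\FPdim(\C)$. Every group in \eqref{eq:list} has order
divisible by $12$.
\end{proof}

\begin{corollary}[Fusion rules of the center]\label{cor:center}
Let $\C$ and $\D$ be fusion categories whose Drinfeld centers are
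Grothendieck equivalent. Then $\C$ is solvable if and only if $\D$ is.
\end{corollary}
\begin{proof}
If $\D$ is solvable, so is $\Z(\D)$. Theorem~\ref{thm:rules}\textup{(i)}
makes $\Z(\C)$ solvable, and hence also its image $\C$. The converse follows
by symmetry.
\end{proof}

\section{A solvable and a nonsolvable category with the same fusion rules}\label{sec:example}

\subsection{The fusion ring}

Let $M=C_7\rtimes C_3$ be the group of permutations of $\FF_7$ generated by
\begin{equation}
 u(i)=i+1,\qquad h(i)=2i,\qquad\text{so that}\quad huh^{-1}=u^2 .
\end{equation}
Let $\eta\colon M\to\FF_3$ be the homomorphism with $\eta(u)=0$ and
$\eta(h)=1$. Let $N=\bigoplus_{i\in\FF_7}\FF_3e_i$ be the permutation
module, and let $\varepsilon\colon N\to\FF_3$ be the sum of the coordinates.
With $P=\ker\varepsilon$ we have $N\simeq P\oplus\FF_3$ as $M$-modules. Put
\begin{equation}
 K=N\rtimes M,\qquad |K|=3^8\cdot7,
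\end{equation}
and fix a primitive cube root of unity $\zeta$.

\begin{lemma}[One additional simple object]\label{lem:ring}
Let $\C$ be a fusion category of dimension $8|K|$. Suppose that $\C$ has a
fusion subcategory tensor equivalent to $\Rep(K)$ and exactly one simple
object $\rho$ outside it. Then $\FPdim(\rho)=567$, and for $X\in\Irr(K)$
\begin{equation}\label{eq:ring}
 [X][\rho]=[\rho][X]=\dim(X)[\rho],\qquad
 [\rho]^2=\sum_{Y\in\Irr(K)}\dim(Y)[Y]+486\,[\rho].
\end{equation}
In particular $\C$ is integral, $K_0(\C)$ is commutative, and any two such
categories are Grothendieck equivalent.
\end{lemma}
\begin{proof}
We have $\FPdim(\rho)^2=7|K|=567^2$ and $\rho^*\simeq\rho$. By Frobenius
reciprocity, $X\otimes\rho$ and $\rho\otimes X$ have no summand in
$\Rep(K)$. They are therefore multiples of $\rho$, and
$[\rho\otimes\rho:X]=[X\otimes\rho:\rho]=\dim(X)$. The remaining
coefficient is $(7|K|-|K|)/567=486$.
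\end{proof}

Fusion rings of this form are called near-integral in \cite{DS}.

\subsection{The solvable realization}

The sets $\{1,2,4\}+k$, for $k\in\FF_7$, are the lines of a Fano plane. Let
$v_k\in\operatorname{GL}(N)$ fix $e_i$ for $i\in\{1,2,4\}+k$ and negate the
other four basis vectors. For two distinct lines, the product of these
involutions is the involution of the third line through their common point.
Hence
\begin{equation}
 V=\{1\}\cup\{v_k:k\in\FF_7\}
\end{equation}
is an elementary abelian group of order $8$. It is normalized by $M$, with
$uv_ku^{-1}=v_{k+1}$ and $hv_kh^{-1}=v_{2k}$. Put
$\Gamma=N\rtimes(V\rtimes M)$ and $v=v_0$. The group $\Gamma$ is solvable
of order $8|K|$. Since $M$ is transitive on $V\setminus\{1\}$ and
$C_M(v)=\langle h\rangle$, we have
\begin{equation}\label{eq:double-cosets}
 \Gamma=K\sqcup KvK,\qquad H:=K\cap vKv^{-1}=N\rtimes\langle h\rangle .
\end{equation}

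Define a bilinear form $\beta\colon N\times N\to\FF_3$ by the Legendre
symbol, $\beta(e_i,e_j)=\bigl(\frac{j-i}7\bigr)$. It is alternating because
$-1$ is a nonsquare modulo $7$, and $M$-invariant because $2$ is a square.
Set
\begin{equation}\label{eq:psi}
 \psi\bigl((x,m),(y,m')\bigr)=\zeta^{\,\beta(x,my)+\eta(m)\varepsilon(y)},
 \qquad (x,m),(y,m')\in K.
\end{equation}
The first term of the exponent is a $2$-cocycle by the invariance of
$\beta$. The second is a product of two homomorphisms $K\to\FF_3$. Thus
$\psi$ is a $2$-cocycle on $K$.

\begin{proposition}[The category $\C_1$]\label{prop:solvable}
Let $\C_1$ be the category of bimodules in $\Vec_\Gamma$ over the twisted
group algebra $\kk_\psi[K]$. Then $\C_1$ is solvable and satisfies the
hypotheses of Lemma~\ref{lem:ring}.
\end{proposition}
\begin{proof}
The fusion category $\C_1$ is Morita equivalent to $\Vec_\Gamma$, so it is
solvable of dimension $8|K|$. We use the standard description of its simple
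objects \cite[Proposition~3.1]{Ostrik}, \cite{GNaidu}. The bimodules
supported on $K$ form a fusion subcategory equivalent to $\Rep(K)$. The
simple bimodules supported on $KvK$ correspond to the simple modules of
$\kk_\alpha[H]$, where
$\alpha(a,b)=\psi(a,b)\psi(v^{-1}av,v^{-1}bv)^{-1}$. By
\eqref{eq:double-cosets}, it suffices to show that $\kk_\alpha[H]$ has only
one simple module.

Put $\beta_v(x,y)=\beta(x,y)-\beta(vx,vy)$. Since $v$ commutes with $h$,
\begin{equation}\label{eq:alpha}
 \alpha\bigl((x,h^j),(y,h^k)\bigr)
 =\zeta^{\,\beta_v(x,h^jy)+j\,\varepsilon(y-vy)} .
\end{equation}
The eigenspaces of $v$ are $N^+=\langle e_1,e_2,e_4\rangle$ and
$N^-=\langle e_0,e_3,e_5,e_6\rangle$. The alternating form $\beta_v$
vanishes on each of them and equals $2\beta$ on $N^+\times N^-$. In these
ordered bases the matrix of $\beta$ on $N^+\times N^-$ is
\begin{equation}
 \begin{pmatrix}
 -1&1&1&-1\\
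 -1&1&-1&1\\
 -1&-1&1&1
 \end{pmatrix}.
\end{equation}
Over $\FF_3$ its rows are orthonormal and have sum zero. Hence $\beta_v$
has rank $6$, and its radical is spanned by $r=e_0+e_3+e_5+e_6$.

Let $t_a$, for $a\in H$, be the standard basis of $\kk_\alpha[H]$. For
$x,y\in N$ we have $t_xt_y=\zeta^{2\beta_v(x,y)}t_yt_x$. Consequently $t_r$
is central in $\kk_\alpha[N]$, and every simple $\kk_\alpha[N]$-module has
dimension $[N:\FF_3r]^{1/2}=27$. The vector $r$ is fixed by $h$, and
$\varepsilon(r-vr)=2\varepsilon(r)=2$. Thus \eqref{eq:alpha} gives
\begin{equation}
 t_ht_r=\zeta^2\,t_rt_h .
\end{equation}
On a nonzero $\kk_\alpha[H]$-module, the invertible operator $t_r$ therefore
has at least three nonzero eigenspaces. Each is a $\kk_\alpha[N]$-module, so
the whole module has dimension at least $81$. The semisimple algebra
$\kk_\alpha[H]$ has dimension $3^8=81^2$, and so it is simple.
\end{proof}

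\subsection{Two orthogonal representations of $\PSL_2(7)$}

For the rest of this section let $G=\PSL_2(7)$, acting on
$\FF_7\cup\{\infty\}$. The stabilizer of $\infty$ is $M$. For the involution
$g(i)=-1/i$ one has
\begin{equation}\label{eq:bruhat}
 G=M\sqcup MgM,\qquad M\cap gMg=\langle h\rangle,\qquad ghg=h^{-1}.
\end{equation}
The subgroup $\langle h\rangle$ is a Sylow $3$-subgroup of both $G$ and $M$.

\begin{lemma}[The module $P$]\label{lem:module}
Every $\FF_3M$-module on which $u$ has characteristic polynomial
$1+t+\dots+t^6$ is isomorphic to $P$. The module $P$ is irreducible, and it
is free over $\FF_3\langle h\rangle$. Up to sign, it has at most one nonzero
$M$-invariant symmetric bilinear form.
\end{lemma}
\begin{proof}
The polynomial is irreducible over $\FF_3$, since $3$ has order $6$ modulo
$7$. Such a module is therefore a line over the field
$\FF=\FF_3[u]\simeq\FF_{3^6}$. As $u^2=u^9$, the element $h$ is semilinear
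for the automorphism $x\mapsto x^9$. It has a nonzero fixed vector, because
it has order $3$ in characteristic $3$. Taking this vector as a basis
identifies the module with $\FF$, where $hx=x^9$. This applies to $P$ itself,
which proves uniqueness and irreducibility. The fixed space of $h$ is
$\FF_9$, of dimension two. Thus $h$ has two Jordan blocks, necessarily of
size three, and the module is free over $\FF_3\langle h\rangle$.

Since $u^{-1}=u^{27}$, a $u$-invariant bilinear form on $\FF$ has the form
$\Tr_{\FF/\FF_3}(axy^{27})$ for a unique $a\in\FF$. Symmetry gives
$a^{27}=a$, and invariance under $h$ gives $a^9=a$. Hence $a\in\FF_3$.
\end{proof}

\begin{lemma}[Two extensions to $G$]\label{lem:representations}
There are a nondegenerate symmetric bilinear form $b$ on $P$ and
homomorphisms $\pi_+,\pi_-\colon G\to O(P,b)$, both extending the action of
$M$, such that
\begin{equation}\label{eq:transversal}
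 \pi_+(y)-\pi_-(y)\text{ is invertible for every }y\in G\setminus M.
\end{equation}
\end{lemma}
\begin{proof}
Let $W_+$ be the rational representation of $G\simeq\operatorname{GL}_3(2)$
on the functions with sum zero on the seven points of the Fano plane. Let
$W_-$ be Klein's three-dimensional representation over
$\mathbb Q(\sqrt{-7})$, regarded as a rational representation
\cite[Section~1]{Elkies}. Their characters take the values
\begin{equation}\label{eq:characters}
 \begin{array}{c|rrrr}
  &1&g&h&u\\ \hline
  W_+&6&2&0&-1\\
  W_-&6&-2&0&-1
 \end{array}
\end{equation}
Let $P_\pm$ be the reduction modulo $3$ of a $G$-stable lattice in $W_\pm$.
By Lemma~\ref{lem:module}, both are isomorphic to $P$ as $M$-modules. Choosing
isomorphisms gives two actions $\pi_\pm$ of $G$ on $P$ that extend the action
of $M$. Each lattice carries an invariant integral symmetric form that is not
divisible by $3$. Its reduction is nonzero, and hence nondegenerate by
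irreducibility. By Lemma~\ref{lem:module} the two resulting forms on $P$
agree up to sign. Let $b$ be either of them.

Restrict to $\langle g,h\rangle\simeq S_3$. By \eqref{eq:characters}, the sign
character does not occur in $W_+$ and the trivial character does not occur
in $W_-$. Hence $(1\mp g)(1+h+h^2)$ annihilates $W_\pm$, and therefore
$P_\pm$. Freeness gives $P^h=(1+h+h^2)P$, so
\begin{equation}\label{eq:signs}
 \pi_+(g)x=x,\qquad \pi_-(g)x=-x\qquad(x\in P^h).
\end{equation}
The kernel of $\pi_+(g)-\pi_-(g)$ is stable under $h$, since $gh=h^{-1}g$.
If it were nonzero, it would contain a nonzero vector of $P^h$, contrary to
\eqref{eq:signs}. Finally, for $y=mgm'$ with $m,m'\in M$ we have
$\pi_+(y)-\pi_-(y)=m(\pi_+(g)-\pi_-(g))m'$. This proves
\eqref{eq:transversal} by \eqref{eq:bruhat}.
\end{proof}

\subsection{A graded extension of a pointed category}

We recall the extension theory of \cite[Theorems~1.1 and 1.3,
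Corollary~1.2]{ENOh} for $\Vec_B$, where $B$ is a finite abelian group with
character group $B^*$. The invertible objects of $\Z(\Vec_B)$ form the group
$E=B\oplus B^*$, with its hyperbolic quadratic form. The forgetful functor
induces the projection $F\colon E\to B$. The Brauer--Picard group of
$\Vec_B$ is $O(E)$, and an object $X$ of the bimodule category corresponding
to $\sigma\in O(E)$ satisfies
\begin{equation}\label{eq:bimodule}
 F(\sigma a)\otimes X\simeq X\otimes F(a),\qquad a\in E.
\end{equation}
For a finite group $Q$, a homomorphism $c\colon Q\to O(E)$ comes from a
$Q$-extension of $\Vec_B$ provided that two successive obstructions, in
$H^3(Q,E)$ and $H^4(Q,\kk^\times)$, vanish. The extensions with a given $c$
are parametrized by an element of a torsor over $H^2(Q,E)$ and an element of
a torsor over $H^3(Q,\kk^\times)$. The last group acts by twisting the
associator.

\begin{lemma}[Cohomology of $G$]\label{lem:cohomology}
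One has $H^4(G,\kk^\times)=0$, and the restriction map
$H^3(G,\kk^\times)\to H^3(M,\kk^\times)$ is surjective.
\end{lemma}
\begin{proof}
The Sylow subgroups of $G$ for the primes $3$ and $7$ are cyclic, so
$H^4(G,\kk^\times)$ is a $2$-group. It is known that
$H^*(G,\FF_2)\simeq\FF_2[x,y,z]/(yz)$, with $\deg x=2$ and
$\deg y=\deg z=3$ \cite{AM,AS}. The dimensions in degrees $1,2,3,4$ are thus
$0,1,2,1$. Let $s_i$ be the $2$-rank of the torsion subgroup of
$H_i(G,\mathbb Z)$. The universal coefficient theorem gives
$\dim H^i(G,\FF_2)=s_i+s_{i-1}$ for $i\ge1$, and hence
$(s_1,s_2,s_3,s_4)=(0,1,1,0)$. Since $H^4(G,\kk^\times)$ is dual to
$H_4(G,\mathbb Z)$, it vanishes.

For a group with an abelian Sylow $\ell$-subgroup $C$, restriction identifies
the $\ell$-part of its positive-degree cohomology with the invariants of the
normalizer of $C$ in the cohomology of $C$ \cite[Chapter~II]{AM}. If $C$ is
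cyclic, the automorphism $x\mapsto x^k$ acts on $H^3(C,\kk^\times)$ as
multiplication by $k^2$. As $2^2\not\equiv1\pmod 7$, the $7$-part of
$H^3(M,\kk^\times)$ is zero. As $(\pm1)^2=1$, the $3$-parts for $G$ and for
$M$ both restrict isomorphically onto $H^3(\langle h\rangle,\kk^\times)$.
This proves surjectivity.
\end{proof}

\begin{proposition}[The extension]\label{prop:extension}
There is a faithfully $G$-graded fusion category
$\T=\bigoplus_{y\in G}\T_y$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The subcategory $\T_M=\bigoplus_{m\in M}\T_m$ is equivalent to
$\Vec_{P\rtimes M}$ as an $M$-graded fusion category.
\item For $y\notin M$, the component $\T_y$ has exactly one simple object $X_y$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $E=P\oplus P$ with the quadratic form
$(x,x')\mapsto\zeta^{\,b(x,x)-b(x',x')}$, and let
$c=\pi_+\oplus\pi_-\colon G\to O(E)$. The subgroups
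\begin{equation}
 B=\{(x,-x):x\in P\},\qquad \Lambda=\{(x,x):x\in P\}
\end{equation}
are complementary, isotropic and $M$-stable. The form identifies $\Lambda$
with $B^*$ and $E$ with the hyperbolic group $B\oplus B^*$. Here $B\simeq P$
as an $M$-module, and $M$ acts on $B^*$ by the dual action. Thus $c|_M$ is the
homomorphism attached to the $M$-extension $\Vec_{B\rtimes M}$ of $\Vec_B$.

By Lemma~\ref{lem:module}, $E$ is free over $\FF_3\langle h\rangle$.
Restriction to this Sylow subgroup gives $H^i(G,E)=H^i(M,E)=0$ for $i>0$.
Together with Lemma~\ref{lem:cohomology}, this shows that $c$ comes from a
$G$-extension $\T$ of $\Vec_B$. Since $H^2(M,E)=0$, the extension $\T_M$
differs from $\Vec_{B\rtimes M}$ only by a class in $H^3(M,\kk^\times)$. This
class extends to $G$ by Lemma~\ref{lem:cohomology}. Twisting the associator
of $\T$ by the inverse of such an extension gives \textup{(i)}, and does not
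change $c$.

Let $y\notin M$. By \eqref{eq:transversal} we have
$c(y)\Lambda\cap\Lambda=0$. As $\Lambda=\ker F$, it follows that
$F(c(y)\Lambda)=B$. Taking $a\in\Lambda$ in \eqref{eq:bimodule} shows that
left multiplication by $B$ fixes every simple object of $\T_y$. On the other
hand, for simple $X,X'\in\T_y$ the object $X'$ is a summand of
$(X'\otimes X^*)\otimes X$, and $X'\otimes X^*\in\Vec_B$. Hence $X'\simeq X$,
which proves \textup{(ii)}.
\end{proof}

\subsection{The nonsolvable realization}

Put $\mathcal U=\T\boxtimes\Vec_{\FF_3}$, with the $G$-grading of the first
factor. Its dimension is $|G|\cdot3^7=8|K|$. The sum of its components with
degrees in $M$ is $\Vec_Q$, where $Q=(P\rtimes M)\times\FF_3$. We embed $M$
in $Q$ as
\begin{equation}\label{eq:graph}
 M_\eta=\{\tilde m:m\in M\},\qquad \tilde m=(m,\eta(m)).
\end{equation}

\begin{proposition}[The category $\C_2$]\label{prop:nonsolvable}
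Let $\C_2$ be the category of bimodules in $\mathcal U$ over the group algebra
$\kk[M_\eta]\in\Vec_Q$. Then $\C_2$ is not solvable and satisfies the
hypotheses of Lemma~\ref{lem:ring}.
\end{proposition}
\begin{proof}
The fusion category $\C_2$ is Morita equivalent to $\mathcal U$, so it has
dimension $8|K|$. It is not solvable, because $\mathcal U$ is faithfully graded
by the nonsolvable group $G$.

The subgroup $M_\eta$ is a complement to the abelian normal subgroup
$P\times\FF_3$ of $Q$, which is isomorphic to $N$ as an $M$-module. By the
duality between crossed products and equivariantizations
\cite[Proposition~3.2]{Nikshych}, the bimodules lying in $\Vec_Q$ form a fusion
subcategory equivalent to
\begin{equation}
 (\Vec_N)^M\simeq\Rep(N^*\rtimes M)\simeq\Rep(K).
\end{equation}
The last equivalence holds because the permutation module $N$ is self-dual.

It remains to count the other simple bimodules. A bimodule is an equivariant
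object for the action of $M_\eta\times M_\eta^{\mathrm{op}}$ on $\mathcal U$ by
left and right multiplication. The simple bimodules therefore correspond to
pairs consisting of an orbit in $\Irr(\mathcal U)$ and an irreducible projective
representation of its stabilizer, for a cocycle determined by the action. The
simple objects outside $\Vec_Q$ are the $147\cdot3=441$ objects
$X_y\boxtimes k$, with $y\in G\setminus M$ and $k\in\FF_3$. By
Proposition~\ref{prop:extension}\textup{(ii)},
\begin{equation}\label{eq:action}
 \tilde m\otimes(X_y\boxtimes k)\otimes\tilde m'
 \simeq X_{mym'}\boxtimes\bigl(k+\eta(m)+\eta(m')\bigr).
\end{equation}
Suppose that $(m,m')$ fixes $X_g\boxtimes0$. Then $mgm'=g$, and
\eqref{eq:bruhat} gives $m\in\langle h\rangle$ and $m'=gm^{-1}g=m$. Equation
\eqref{eq:action} now gives $2\eta(m)=0$, so $m=m'=1$. The orbit of
$X_g\boxtimes0$ is thus free. It has $|M|^2=441$ elements, and so contains
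every simple object outside $\Vec_Q$. Hence there is exactly one simple bimodule
outside $\Rep(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
Apply Lemma~\ref{lem:ring} to the categories of
Propositions~\ref{prop:solvable} and~\ref{prop:nonsolvable}. Both have dimension
$8|K|=2^3\cdot3^8\cdot7$.
\end{proof}

\begin{remark}[The role of the module $N$]
The categories of $\kk[M]$-bimodules in $\Vec_{V\rtimes M}$ and in $\Vec_G$
already have the same simple dimensions, namely $1,1,1,3,3,7,7,7$. They are not
Grothendieck equivalent. The character $\zeta^\eta$ of $M$ commutes with the
objects of dimension $7$ in the first category and not in the second, because
$v$ centralizes $h$ while $g$ inverts it. In $\C_1$ and $\C_2$ these three
objects are replaced by the single object $\rho$, and the fusion rules no longer
record this difference. This is the purpose of the terms involving $\eta$ in
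\eqref{eq:psi} and \eqref{eq:graph}.
\end{remark}

We do not settle the following two restricted forms of the question.

\begin{problem}[Solvable groups and Hopf algebras]
Is every fusion category with the fusion rules of $\Rep(S)$, for a finite
solvable group $S$, solvable? Do the fusion rules determine solvability among the
representation categories of semisimple Hopf algebras?
\end{problem}

By Theorem~\ref{thm:rules}, a counterexample to either statement would be weakly
group-theoretical and would admit no braiding. Its dimension would be divisible
by the order of one of the groups in \eqref{eq:list}.

\end{document}
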